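\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Power-Law Relaxation in Finite Dimensional Spin Glasses with Asymmetric Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat bath dynamics of the Edwards-Anderson model with asymmetric couplings in dimension $d\ge3$. Simulations in $d=4$ suggest that strong asymmetry interrupts aging and leaves a stretched exponential relaxation. We prove that at low temperature this cannot be the asymptotic behavior. For checkerboard sweeps and for every waiting time, the disorder averaged autocorrelation, averaged over a time window of length $\tau$, is at least of order $\tau^{-\theta}$ with $\theta=O(T)$. The relaxation time is therefore infinite. This holds for binary couplings in a range of strong asymmetries, and for Gaussian couplings with any nonzero asymmetry. The cause is rare regions that correct their own thermal errors and live for a time exponential in their volume. For a diluted model we also prove a power-law upper bound, with an exponent of the same order in $T$.
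\end{abstract}

\section{Introduction}

Asymmetric couplings entered the theory of spin glasses through neural networks, where the influence of one unit on another need not be returned. Such systems have no Hamiltonian and are defined by their dynamics. Crisanti and Sompolinsky \cite{CS} found that any asymmetry destroys the spin glass phase of a spherical mean field model. It was later seen that aging can survive in other mean field models \cite{IM,CKLP,GL}, in some cases with rigorous proofs \cite{AB}.

In finite dimension the evidence is mostly numerical. Marinari and Stariolo \cite{MS} simulated the four dimensional Edwards-Anderson model. At strong asymmetry they found that aging stops after a finite waiting time, and that the stationary autocorrelation is a stretched exponential. Grodzinski, Jack and Loos \cite{GJL} recently reported tails of the same form in a planar ferromagnet with random asymmetric bonds, and traced them to regions where such bonds are scarce. A power law has been observed for a chain of continuous spins \cite{Hanai}. We know of no rigorous result on the tail for short range asymmetric Ising spin glasses.

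For symmetric couplings the role of rare regions is well understood \cite{RSP,DRS,CMM,ACCMM}. Their lifetime is exponential in their surface, and the tail that they produce is faster than any power. A power law needs a lifetime exponential in the volume. This happens in disordered systems with an absorbing state \cite{Noest}, but is not expected for classical Ising spins with up-down symmetry \cite{Vojta}.

Here we ask whether an asymmetric spin glass has a finite relaxation time at all, and we show that at low temperature it does not. Asymmetry makes the far tail slower than the rare region tail of the Hamiltonian model. Our lower bound concerns the signed, disorder averaged autocorrelation measured in \cite{MS}, and it is uniform in the waiting time.

The mechanism is that one-way bonds turn spins into logic gates, as in the networks of McCulloch and Pitts \cite{MP}. Every finite circuit then occurs somewhere in an infinite sample, and we need one that stores a bit for as long as possible. We borrow triple redundancy from von Neumann \cite{vN}, and its recursive use with local gates from \cite{Tsirelson,Gacs,Gottesman}. Toom's rule \cite{Toom} is the classic example of a memory stabilized by irreversibility. The published lifetime bounds that we know for such memories are exponential in a fractional power of the volume, which is not enough for a power law. Most of the paper is therefore devoted to a circuit that reaches the full volume, using only the gates that the spin glass provides.

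\section{The Model}

We consider spins $s_i=\pm1$ on $\Z^d$, $d\ge3$, with local fields $h_i=\sum_jJ_{ij}s_j$, where $j$ runs over the neighbors of $i$. The pairs $(J_{ij},J_{ji})$ are independent and identically distributed over the bonds. Their law is invariant under exchange and under an overall change of sign. The main example is that of \cite{IM,MS},
\begin{equation}\label{J}
J_{ij}=\frac{(1-\epsilon)J^{(S)}_{ij}+\epsilon J^{(NS)}_{ij}}{\sqrt{1-2\epsilon+2\epsilon^2}}\ ,
\end{equation}
with $J^{(S)}_{ij}=J^{(S)}_{ji}$, $J^{(NS)}_{ij}$ and $J^{(NS)}_{ji}$ independent. These variables are fair signs in the \emph{binary} model of \cite{MS}, and standard normal in the \emph{Gaussian} model.

A heat bath update sets $s_i=+1$ with probability $(1+e^{-2h_i/T})^{-1}$. One unit of time is a checkerboard sweep: we update all even sites and then all odd sites. The initial spins are random. We write
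\begin{equation}
C_i(t,t')=\langle s_i(t)s_i(t')\rangle ,\qquad C(t,t')=\tfrac12\,\overline{C_0(t,t')+C_{e_1}(t,t')}\ ,
\end{equation}
with brackets for the thermal average and a bar for the disorder average. Thus $C$ is the usual site averaged autocorrelation.

Our only assumption is that weak bonds and one-way bonds both occur. Precisely, for some $J,\chi>0$ and $\omega,\omega'\ge0$,
\begin{equation}\label{H}
\begin{gathered}
\Prob\big(|J_{ij}|\le\omega,\ |J_{ji}|\le\omega\big)\ge\chi,\qquad
\Prob\big(|J_{ij}-J|\le\omega',\ |J_{ji}|\le\omega\big)\ge\chi,\\
\Delta:=J-3\omega'-(2d-1)\omega>0 .
\end{gathered}
\end{equation}
In the binary model we take $J=(1-2\epsilon+2\epsilon^2)^{-1/2}$, $\omega=|1-2\epsilon|J$, $\omega'=0$ and $\chi=1/8$. Then (\ref{H}) holds when $|1-2\epsilon|<1/(2d-1)$, which in $d=4$ means $3/7<\epsilon<4/7$. In the Gaussian model with $0<\epsilon\le1$ the pair has a positive density, so (\ref{H}) holds with $\Delta$ as large as we wish.

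For comparison we recall what happens with symmetric couplings. An unfrustrated region of $V$ sites has probability $e^{-O(V)}$ and a lifetime of order $\exp(cV^{(d-1)/d})$. This gives the tail
\begin{equation}\label{RSP}
C\sim\exp\big[-c(\log\tau)^{d/(d-1)}\big]
\end{equation}
of \cite{RSP,DRS}. For reversible Glauber dynamics with bounded couplings, upper bounds of this form are known in part of the Griffiths regime \cite{CMM,ACCMM}. Like a stretched exponential, (\ref{RSP}) is summable in $\tau$.

\section{Results}

\subsection{The long time tail}

\begin{theorem}\label{main}
There is an absolute constant $B_0$ with the following property. Assume (\ref{H}) and $T\le\Delta/B_0$, and set
\[
\theta=B_0\,d\,\frac{T}{\Delta}\,\log\frac1\chi\ .
\]
Then, for all $\tau$ larger than a constant depending on $T/\Delta$,
\begin{align}
\frac1{\tau^2}\sum_{u,v=1}^{\tau}C(t_w+u,t_w+v)&\ge\frac{\chi^{2d}}8\,\tau^{-\theta}&&\text{for all }t_w\ge0,\label{signed}\\
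\Prob\Big(C_0(t_w+\tau,t_w)\ge\tfrac12\Big)&\ge\chi^{2d}\,\tau^{-\theta}&&\text{for all }t_w\ge\log\tau.\label{local}
\end{align}
\end{theorem}

\begin{corollary}
Consider the binary model with $|1-2\epsilon|<1/(2d-1)$, or the Gaussian model with $0<\epsilon\le1$. At low enough $T$ there is no summable function $f$ such that $C(t_w+\tau,t_w)\le f(\tau)$ for all $\tau$ and all large $t_w$. If a stationary limit $C_\infty(\tau)$ is reached as $t_w\to\infty$, then $\limsup_\tau\tau^\theta C_\infty(\tau)>0$, with $\theta=O(T)$.

In the Gaussian model, at every $T$, the mean square $\overline{C_0(t_w+\tau,t_w)^2}$ is bounded below by a power of $\tau$ for large $\tau$ and $t_w\ge\log\tau$.
\end{corollary}

Indeed, $\theta<1$ at low $T$. A summable $f$ would make the left side of (\ref{signed}) $O(1/\tau)$, and $C_\infty=o(\tau^{-\theta})$ would make its limit $o(\tau^{-\theta})$. The last statement is (\ref{local}) with $\Delta=B_0T$. The corollary includes the four dimensional binary model at $\epsilon=0.5$, where the simulations of \cite{MS} show no slow dynamics at all.

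Under (\ref{H}) alone, the order of the exponent cannot be improved.

\begin{theorem}\label{dilute}
Suppose that $|J_{ij}|\le J_{\max}$ and that the density of bonds with $(J_{ij},J_{ji})\ne(0,0)$ is below the percolation threshold. Then $C(t_w+\tau,t_w)=O(\tau^{-\theta'})$ uniformly in $t_w$, with $\theta'>0$ of order $T$ as $T\to0$.
\end{theorem}

\begin{proof}
Each update gives either value with probability at least $\alpha=(1+e^{4dJ_{\max}/T})^{-1}$. In one sweep a cluster of $n$ sites is therefore reset to all plus with probability $\alpha^n$, regardless of its state, and to all minus with the same probability. After a reset its spins have zero mean, so $|C_i|\le e^{-\tau\alpha^n}$. This is at most $e^{-\sqrt\tau}$ for $n\le\log\tau/(2\log(1/\alpha))$. Below the threshold the cluster size has an exponential tail \cite{Grimmett}, so larger clusters have probability $O(\tau^{-\theta'})$, with $\theta'$ proportional to $1/\log(1/\alpha)$.
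\end{proof}

A strongly diluted binary model with $\epsilon=1/2$ satisfies the hypotheses of both theorems. Its time averaged autocorrelation lies between two powers of $\tau$, both with exponents of order $T$.

The rest of this section proves Theorem \ref{main}. We write $c$ and $B$ for small and large positive absolute constants, which may change from line to line, and $\poly(k)$ for a fixed polynomial in $k+1$.

\subsection{From couplings to circuits}

A \emph{lattice circuit} is a finite set of sites in which some bonds are oriented. Each site has either one incoming bond, and is a copy or a negation gate, or three, and is a majority gate.

To realize it we ask that $|J_{ij}-J|\le\omega'$ and $|J_{ji}|\le\omega$ on each oriented bond $j\to i$, with $-J$ in place of $J$ for a negation. On every other bond touching the circuit we ask that both couplings be at most $\omega$ in modulus. For a circuit of at most $V$ sites this has probability at least $\chi^{2dV}$. On this event the field at each site of the circuit has the sign prescribed by its gate, and modulus at least $\Delta$, whatever the other spins do.

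Generate the updates by comparing independent uniform variables with the heat bath probability. Call an update \emph{faulty} if its variable is within $e^{-2\Delta/T}$ of $0$ or $1$. Faults are independent and have probability
\[
p=2e^{-2\Delta/T},
\]
and all other updates obey the gates.

\begin{proposition}
There are absolute constants $c_0,p_0,V_0>0$ such that for each $V\ge V_0$ there is a lattice circuit in $\Z^3$, with at most $V$ sites and containing the origin, with the following property. If $p\le p_0$, then for any initial state and any outcomes of the faulty updates,
\begin{equation}\label{mem}
\langle s_0(t)s_0(t')\rangle\ge\tfrac12\qquad\text{whenever }V\le t\le t'\le t+p^{-c_0V}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $B_0$ large we have $p\le p_0$ and $\log(1/p)\ge\Delta/T\ge2/c_0$. Take $V=\lceil\log\tau/(c_0\log(1/p))\rceil$. For large $\tau$ we have $V_0\le V\le\min(\log\tau,\tau/20)$. The circuit of the Proposition is present with probability at least $\chi^{2dV}\ge\chi^{2d}\tau^{-\theta}$, which proves (\ref{local}).

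Next, for every sample and every site,
\[
\sum_{u,v=1}^\tau C_i(t_w+u,t_w+v)=\Big\langle\Big(\sum_{u=1}^\tau s_i(t_w+u)\Big)^2\Big\rangle\ge0 .
\]
So the samples without the circuit can be dropped. With the circuit, and for $i=0$, the terms with $u,v\ge V$ are at least $1/2$ and the others are at least $-1$. The sum is then at least $\tau^2/4$, and (\ref{signed}) follows.
\end{proof}

We prove the Proposition in four steps. We first make very reliable gates out of noisy ones. With them we build a counter whose value can be shifted only by a number of faults proportional to the shift. We then lay the counter out in space, where it runs as many interleaved copies. Finally we couple the copies so that together they store one bit.

\subsection{Reliable gates}

A \emph{network} is a finite simple graph with oriented edges. Each node is a copy, negation or majority gate of its incoming edges and has at most three outgoing edges. Each edge $e$ has an integer delay $\delta_e$. At time $t$ a node emits on its outgoing edges the value of its gate on the bits emitted into its incoming edges at the times $t-\delta_e$. A node that is faulty at time $t$ may instead emit any bits, possibly different ones on different edges.

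Let $Q$ be a power of two and $D_k=Q^{2k+2}$. A network is \emph{graded}, with constant $\kappa\ge2$, if its nodes have ranks $k\ge0$ and positions in $\Z^3$ such that:
\begin{itemize}
\item[(G1)] Each cube of the grid of mesh $Q^k$ holds at most $\kappa$ nodes of rank $k$.
\item[(G2)] The ranks of the ends of an edge $e$ differ by at most one. If the larger is $k=k(e)$, the edge has length at most $\kappa Q^k$, and $D_k\le\delta_e\le3D_k$.
\end{itemize}
The \emph{cost} of the network is $\sum_e9^{k(e)}\delta_e$.

We need a form of the fact that graphs can be wired in three dimensions \cite{KB}.

\begin{lemma}\label{route}
Fix $\kappa$ and let $Q$ be large enough. Let a finite simple graph with degrees at most six be drawn in $\Z^3$, with at most $\kappa$ vertices at any point and edges of length at most $\kappa$. Then each vertex drawn at $x$ can be moved to an even site of $Qx+[0,Q)^3$, and the edges can be replaced by lattice paths that meet only at their ends, with any prescribed even lengths in $[Q^2/20,10Q^2]$.
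\end{lemma}

\begin{proof}
Color the vertices with a bounded number of colors so that vertices within distance $10\kappa$ have different colors. Shift each color by its own generic vector in $(0,1)^3$. No four nearby vertices are then coplanar, so the straight edges meet only at common ends. There are finitely many local configurations. Hence the edge lengths, the distances between disjoint edges and the angles between adjacent edges are bounded below in terms of $\kappa$.

Dilate by $Q$ and approximate the edges by lattice paths, adjusting them in a bounded neighborhood of each vertex so that they enter it by distinct bonds. The paths are disjoint and have length $O(Q)$. Around the midpoint of each there is a ball, of radius proportional to $Q$, that meets no other path or ball. A coil inside it adds any even length up to a constant times $Q^3$.
\end{proof}

\begin{lemma}\label{compile}
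Fix $\kappa$ and let $Q$ be large enough. There is $B=B(\kappa,Q)$ such that every graded network, of highest rank $K$, is simulated from time $BD_K$ on by a lattice circuit whose number of sites is at most twice its cost. The faults of the network are functions of the lattice faults. They are independent for different nodes and times, and have probability at most $(Bp)^{2^k}$ at rank $k$. A node of rank $0$ is an even site, whose spin is the value of its gate unless the node is faulty.
\end{lemma}

\begin{proof}
We remove the highest rank $K\ge1$ and iterate.

\emph{Tripling.} Replace each node $v$ of rank $K$ by a block with four layers: three readers for each incoming edge, three gates, three voters, and three senders for each outgoing edge. A reader takes the majority of the three senders of its edge. The $i$-th gate applies the gate of $v$ to the $i$-th readers. A voter takes the majority of the three gates, and the $i$-th senders copy the $i$-th voter. (The extra exchange of votes is an idea from Byzantine agreement \cite{PSL}.) To simulate $v$ at time $t$, the layers act at times $t-3D_K/4$, $t-D_K/2$, $t-D_K/4$ and $t$.

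If an edge comes from a node $u$ of rank $K-1$, its senders are replaced by one node that copies $u$ and is copied by the readers. If it goes to such a node, its readers are replaced by one majority node that feeds $u$. These \emph{adapters} act halfway along the edge, and their faults count as faults of $u$. The new delays lie in $[D_K/8,3D_K]$. Each old edge gives rise to edges whose total delay is at most nine times its own.

Declare $v$ faulty if at least two nodes of its block are faulty. If $v$ is not faulty, every reader on its outgoing edges sees the same majority $x$. Indeed, if the fault is in a reader or a gate, the voters and senders work, and all these readers receive the same triple. Otherwise the working voters agree, and so do at least two senders on each edge.

In both cases $x$ is the output of a gate that worked, together with its readers, because the majority of three bits always equals one of any given two. So $x$ is the gate of $v$ applied to the bits seen by those readers. These bits are correct on edges coming from working nodes. On an edge coming from a faulty node, we define the emitted bit to be the one they saw. The blocks thus simulate the network exactly.

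\emph{Routing.} Draw each block in the cube of mesh $Q^K$ that contains $v$, and each adapter in the one that contains its node $u$. Apply Lemma \ref{route}, with final lattice spacing $Q^{K-1}$. An edge of delay $\delta$ becomes a chain of copy nodes with an even number of steps between $\delta/(2D_{K-1})$ and $\delta/D_{K-1}$. The steps can be given delays in $[D_{K-1},2D_{K-1}]$ that add up to $\delta$. The edges between adapters and their nodes $u$ are left out of Lemma \ref{route}. They are drawn as arbitrary self-avoiding chains of such a length near the cube of $u$. A fault in a chain counts as a fault of the node at its end.

Give all new nodes rank $K-1$. The cost has not increased. Lemma \ref{route} puts at most one new node in each cube of mesh $Q^{K-1}$. Adapters arise only from nodes of the original network, so their chains add a number bounded in terms of $\kappa$. At every stage, therefore, the highest rank satisfies (G1) with one and the same constant, and one value of $Q$ serves for all stages.

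When only rank $0$ is left, use Lemma \ref{route} to replace each edge of delay $\delta$ by a path of $2\delta$ bonds. The checkerboard dynamics carries a spin along it in exactly $\delta$ sweeps.

\emph{Faults.} At each stage a fault is charged to only one node at one time, so independence is preserved. Let $\pi_k$ be the largest fault probability at rank $k$, at the stage when this is the highest rank. Then $\pi_0\le Bp$ and $\pi_k\le(B\pi_{k-1})^2$, so $B^2\pi_k\le(B^3p)^{2^k}$. Adapters multiply this by at most a constant.
\end{proof}

\subsection{A counter that is hard to move}

Repeated majority votes lose a constant factor of protection at each scale, since flipping half of a block flips all of it. We avoid this loss by undoing small changes exactly and accepting large changes as they are.

Let $n_k=11^k$ and $I_k=\{-n_k/2,-n_k/2+1,\dots,n_k/2\}$. A \emph{counter} of rank $k$ works in periods. In each period it gives an output $o\in I_k$ and may receive a target $a\in I_k$. A counter of rank $0$ is a \emph{unit} that stores a number in $I_0$, outputs it, and replaces it by the target if there is one.

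A counter of rank $k\ge1$ consists of a unit and of eleven counters of rank $k-1$, its children. A period consists of $N_k$ periods of the children, which we call \emph{rounds}. The unit stores checkpoints $c_1,\dots,c_{11}\in I_{k-1}$. Put
\[
\xi_k=(k+1)^{-2},\qquad r=r_k=33(k+1)^4,\qquad m=77r/\xi_k .
\]
In each period the unit does the following, and is idle in the remaining rounds.
\begin{enumerate}
\item It outputs $o=\sum_ic_i$ and receives the target, if any.
\item For $2m+1$ rounds it records the outputs of child $i$. Let $\mu_i$ be their median.
\item If $|\mu_i-c_i|>2r$, it sets $c_i=\mu_i$.
\item If there is a target, it adds $\sgn(a-o)$ to the first $c_i$ for which the result stays in $I_{k-1}$, if there is one.
\item For $4r+2$ rounds it sends $c_i$ as a target to child $i$.
\end{enumerate}
The children are wired to receive targets only in the rounds of step 5. Let $F(t)=1$ if the unit has a fault in period $t$, and $F(t)=0$ otherwise. After a fault its outputs, targets and checkpoints are arbitrary.

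\begin{lemma}\label{counter}
Let $\lambda\ge1$. Suppose that the variables $F$ are independent, that $\Prob(F=1)\le e^{-560\lambda r_k}$ at rank $k$, and that $33N_k\le e^{\lambda k^2}$. Then for each counter of rank $k$ there are integer weights $W(t)\ge0$, depending only on the faults, and values $y(t)\in I_k$, with the following properties after the first two periods.
\begin{itemize}
\item[(i)] If $W(t)=0$, then $o(t)=y(t)$ and $y(t+1)=y(t)+\sgn(a(t)-y(t))$, where the last term is absent if there is no target. If $W(t)>0$, then $|y(t+1)-y(t)|\le W(t)$.
\item[(ii)] For any finite set $\mathcal A$ of periods, of one or several disjoint counters of rank $k$,
\[
\Big\langle\exp\Big(\lambda_k\sum_{\mathcal A}W\Big)\Big\rangle\le e^{\eta_k|\mathcal A|},\qquad
\eta_k=e^{-\lambda(k+1)^2},\quad\lambda_k=\frac{7\lambda}{\prod_{j=1}^k(1+3\xi_j)}\ge\lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
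At rank $0$ take $W=F$ and let $y$ be the stored number. Now let $k\ge1$, and let $y_i$ be the value of child $i$ given by induction. In a given period, let $u_i$ be the total weight of the rounds of child $i$, and let $U=\sum_iu_i$.

Call the period \emph{good} if $F=0$ and $U\le r$, and \emph{bad} otherwise. Call it \emph{wild} if $F=1$ or $U>m$. Call it \emph{clean} if it and its two neighbors are good. We set $W=0$ in clean periods and
\begin{equation}\label{W}
W=U+11+77r\,\mathbf 1_{\rm wild}
\end{equation}
in the others.

In a period that is not wild, at most $m$ readings of step 2 are wrong. So $\mu_i$ lies between two values taken by $y_i$ during that step.

\emph{Clean periods.} At the end of any good period,
\begin{equation}\label{track}
|y_i-c_i|\le u_i .
\end{equation}
To see this, let $u_i'$ be the part of $u_i$ spent before step 5. When that step begins, $|y_i-c_i|\le u_i'+2r+1$. Its rounds of positive weight add at most $r-u_i'$ to this distance. At least $3r+2$ rounds have weight zero, and each reduces the distance by one until it vanishes. So $y_i$ reaches $c_i$, and afterwards it moves away by at most $u_i$.

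If periods $t-1$ and $t$ are both good, (\ref{track}) gives $|\mu_i-c_i|\le2r$ in period $t$, and step 3 does nothing. Define $y(t)$ as $\sum_ic_i$ at the start of period $t$ whenever $t$ or $t-1$ is clean. Then (i) holds in clean periods.

\emph{Runs of unclean periods.} Consider such a run between two clean periods, and let $z_i$ be the value of $c_i$ when it starts. Let $\varrho_i$ be the sum of $u_i+1+7r\mathbf 1_{\rm wild}$ over the periods of the run completed so far. We claim that
\begin{align}
\max(|y_i-z_i|,|c_i-z_i|)&\le\varrho_i&&\text{after a period that is not wild},\label{tame}\\
|y_i-z_i|&\le\varrho_i-2r&&\text{after a wild period}.\label{wild}
\end{align}
The first period of the run is good and follows a good one. In it $c_i$ changes by at most one, and (\ref{track}) gives (\ref{tame}). In a wild period $y_i$ moves by at most $u_i+4r+2$, which gives (\ref{wild}).

Consider a later period that is not wild. After step 3, $c_i$ is either $\mu_i$ or an old checkpoint within $2r$ of $\mu_i$. Whichever of (\ref{tame}) and (\ref{wild}) held before, both $c_i$ and $y_i$ are now within $\varrho_i+u_i'$ of $z_i$. Step 4 adds at most one. In step 5 the rounds of weight zero move $y_i$ toward $c_i$, so they keep it in any interval that contains both. The other rounds move it by at most their weight. This proves the claim.

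The last period of the run is good. By (\ref{tame}), $\sum_ic_i$ changes over the run by at most $\sum_i\varrho_i$, which is the sum of $W$ over the run. We can therefore interpolate $y$ through the run so that (i) holds. In an initial or unending run we take $y$ constant.

\emph{Exponential moments.} Write $\xi=\xi_k$. In every bad period,
\begin{equation}\label{pay}
33+77r\,\mathbf 1_{\rm wild}\le3\xi U+80rF-\xi r .
\end{equation}
This is clear if $F=1$. If $F=0$, then $\xi U>\xi r\ge33$, and in a wild period also $\xi U>77r$.

For a set of periods, let a superscript $+$ denote the set together with its neighbors. Let $\mathcal B$ be the set of bad periods in $\mathcal A^+$. The unclean periods of $\mathcal A$ lie in $\mathcal B^+$, and $|\mathcal B^+|\le3|\mathcal B|$. So (\ref{W}) and (\ref{pay}) give
\[
\sum_{\mathcal A}W\le(1+3\xi)\sum_{\mathcal B^+}U+\sum_{\mathcal B}(80rF-\xi r).
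\]
Multiply by $\lambda_k$, exponentiate, and bound the result by the sum over all subsets $\mathcal B$ of $\mathcal A^+$.

The variables $F$ are independent of the weights of the children, and $\langle e^{80\lambda_krF}\rangle\le2$. Since $\lambda_k(1+3\xi)=\lambda_{k-1}$, the induction hypothesis bounds the mean of the factor containing $U$ by $\exp(33N_k\eta_{k-1}|\mathcal B|)\le e^{|\mathcal B|}$. Therefore
\[
\Big\langle\exp\Big(\lambda_k\sum_{\mathcal A}W\Big)\Big\rangle\le\big(1+2e\cdot e^{-33\lambda(k+1)^2}\big)^{3|\mathcal A|}\le e^{\eta_k|\mathcal A|}.
\]
Finally, $\prod_{j\ge1}(1+3\xi_j)\le e^{3(\pi^2/6-1)}<7$, so $\lambda_k\ge\lambda$.
\end{proof}

The convergence of this product is what makes the protection proportional to the volume.

\subsection{Laying out the counter}\label{layout}

The spin glass provides neither constant spins nor a clock. We deal with these in turn.

\emph{Arithmetic.} A string of spins $(x_0,x_1,\dots)$ represents a number with sign $x_0$. The products $x_0x_j$ are the binary digits of its modulus (of the integer part, for a half-integer), and values out of range are clipped. Reversing all spins changes the sign of the number, and all our operations commute with this change.

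Take an ordinary Boolean circuit for such an operation, and let $x_0$ be one of its inputs. Replace ${\rm AND}(a,b)$ by ${\rm Maj}(a,b,-x_0)$ and ${\rm OR}(a,b)$ by ${\rm Maj}(a,b,x_0)$. The new circuit is correct for $x_0=+1$. It is odd under reversal, so it is also correct for $x_0=-1$.

A unit of rank $k$ stores $\poly(k)$ bits, and each of its operations needs $\poly(k)$ gates. We arrange the gates in successive layers. Each layer is a row of $\nu_k=\poly(k)$ cells with a bounded number of nodes per cell. Edges join equal or adjacent cells of consecutive layers. Bits are brought together by shifting them along the row, so an operation takes $\poly(k)$ layers. We take $\nu_k$ to be a nondecreasing multiple of $11$.

The nodes of the unit have rank $k$, and its layers are $D_k$ sweeps apart. It exchanges numbers with child $i$ one bit at a time, by edges of delay $D_k$ between its cell $(i-1)\nu_k/11$ and cell $0$ of the child. Each checkpoint bit passes from one period to the next along a single edge.

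\emph{Schedule.} Let the top counter have rank $K\ge1$, and put $n=n_K$. For $k<K$ a period lasts $H_k=2^{A(k+1)^2}$ sweeps. The top period $H_K$ is any power of two between $2^{A(K+1)^2}$ and $2^{A(K+2)^2+5}$. We choose the integer $A$ so large that each operation and each exchange fits within one round (within one period at rank $0$), and that there are enough rounds for steps 1--5.

Instead of using a clock, we build a separate layer of rank $k$ for every nominal time $t\in[0,H_K)$ divisible by $D_k$, wired for whatever the unit must do at that time. The last layer feeds the first, with delay $D_k+1$. A signal thus goes around the loop in an odd number of sweeps,
\[
H=H_K+1 .
\]
The network runs $H$ interleaved copies of the counter, one for each residue of the time modulo $H$. We call them \emph{threads}. Different threads use different pairs of a node and a time, so their faults are independent.

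\emph{Positions.} Let $\gamma:\{0,1,\dots\}\to\Z^2$ be the Hilbert curve. It takes unit steps, and maps each interval $[a4^j,(a+1)4^j)$ onto a square of the grid of mesh $2^j$. Place cell $z$ of the layer with nominal time $t$, in a unit of rank $k$, at
\[
\Big(\gamma\big(\min(t,H_K-t)/Q^2\big),\ z_0+Q^kz\Big).
\]
Here $z_0=0$ for the top unit, and child $i$ starts at the height of the cell with which it communicates. For $Q\ge11$, units of equal rank occupy disjoint ranges of heights. At most two layers of a unit lie over any square of mesh $Q^k$, and consecutive layers lie over adjacent squares. So (G1) and (G2) hold with an absolute constant $\kappa$. The cost is at most
\begin{equation}\label{cost}
BH\sum_{k=0}^K11^{K-k}\,9^k\,\nu_k\le BnH .
\end{equation}

We choose the constants in the order $\kappa$, $Q$, $A$, $p_0$. By Lemma \ref{compile}, for small $p$ and at every rank,
\[
\Prob(F=1)\le B\nu_kH_k(Bp)^{2^k}\le p^{2^k/4}.
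\]
Since $r_k\le B2^k$ and $\log N_k\le Bk^2$, Lemma \ref{counter} applies for small $p$ with
\begin{equation}\label{lambda}
\lambda=c\log(1/p).
\end{equation}

\subsection{Storing one bit}

Each thread is protected against about $n$ faults, but the circuit has about $nH$ sites. We must therefore make the threads protect one another. From now on we label the periods of the top counter by their starting time $t$, so that Lemma \ref{counter} relates $y(t+H)$ to $y(t)$.

Let $\sigma(t)$ be the sign of $o(t)$, and define
\[
M(t)=\sum_{u=0}^{H-1}\sigma(t-u),\qquad g(t)=\sgn M(t).
\]
Put $L=4(H-1)$ and $\Lambda(t)=(t-2H-L,\ t-2H]$. If the sum of $g$ over $\Lambda(t)$ is $\pm L$, then period $t-H$, which produces $y(t)$, receives the target $\pm n/2$. We call this an up or a down \emph{command at $t$}. Otherwise it receives no target. The command is carried by two bits, which disagree when there is no target.

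\emph{The circuit for the commands.} We compute by doubling:
\[
S_0=\sigma,\quad S_{j+1}(t)=S_j(t)+S_j(t-2^j),\quad M(t)=\sigma(t)+S_{\log_2H_K}(t-1),
\]
and likewise for the sum of $g$. This takes $\poly(K)$ gates, all of rank $K$. Give each gate a time offset proportional to its depth, so that every edge has a delay between a suitably large $\poly(K)D_K$ and $BH$. For large $A$ the total latency is less than the $H$ sweeps available.

Put the gates on a line in the plane at height $-Q^K$. Each edge is a chain of copy nodes. It leaves along the perpendicular through its tail, crosses on a row of its own, and returns along the perpendicular through its head. Any surplus length is used up by overshooting along the first perpendicular. The three edges that connect to the top unit are drawn in the same way. This respects (G1) and (G2), and costs at most $9^K\poly(K)H\le BnH$.

Label each operation by the time of the latest term that it contains. Let $Z(t)$ be the number of operations with label $t$ that have a fault, in their gates or in their incoming chains. There are $\poly(K)$ operations per label. Each fails independently, with probability at most $\poly(K)H(Bp)^{2^K}$. Put
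\[
X(t)=W(t)+Z(t),\qquad G=(n+25)H .
\]
For small $p$ we have $2\eta_KG\le1$ and, by Lemma \ref{counter},
\begin{equation}\label{X}
\Big\langle\exp\Big(\lambda\sum_{t\in\mathcal A}X(t)\Big)\Big\rangle\le e^{2\eta_K|\mathcal A|}\le e^{|\mathcal A|/G}.
\end{equation}
Call $t$ \emph{quiet} if $X=0$ on $(t-G,t]$. We only consider $t\ge G+BH$, so that the initial transients are over.

\begin{lemma}\label{settle}
If $t$ is quiet, there is a sign $b(t)$ such that $y=b(t)\,n/2$ on $[t-10H,t]$.
\end{lemma}

\begin{proof}
A command at $u$ involves only labels in $(u-7H,u]$. Put $u_0=t-G+7H$. On $(u_0,t]$ the commands are computed and executed correctly, and
\[
M(u)-M(u-1)=\sigma(u)-\sigma(u-H).
\]
If there is no command in $(u_0+2H,u_0+8H)$, then $M$ is constant there. It is nonzero because $H$ is odd, and so there is a command at $u_0+8H$. In all cases there is a command, say up, at some $u_1\in(u_0+2H,u_0+8H]$.

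Suppose that there is an up command at $u\in[u_1,t)$, and put $v=u-2H+1$. The windows $\Lambda(v)$ and $\Lambda(u)$ overlap, so there is no down command at $v$. Hence $M(v)\ge M(v-1)$, and $M(v-1)>0$ because $v-1\in\Lambda(u)$. So $g=+1$ on $\Lambda(u+1)$, and there is an up command at $u+1$. The up commands therefore continue until $t$, and $y=n/2$ from time $u_1+nH\le t-10H$ on.
\end{proof}

\begin{lemma}\label{keep}
Let $w=\lfloor nH/48\rfloor$. If $t_1<t_2$ are quiet and the sum of $X$ over $(t_1,t_2]$ is at most $w$, then $b(t_1)=b(t_2)$.
\end{lemma}

\begin{proof}
Let $b(t_1)=+1$. We show by induction on $u\le t_2$ that at most $H/4$ of the values $y(u-H+1),\dots,y(u)$ are negative. For $t_1-7H\le u\le t_1$ this follows from Lemma \ref{settle}. Assume it up to $u-1$.

The output of an operation that adds up $\ell$ terms is clipped to $[-\ell,\ell]$. If the operation is faulty, we say that it \emph{hides} these terms. In the doubling scheme one operation hides at most $H$ terms in all the sums $M$ taken together, or at most $L$ terms in all the sums of $g$.

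Let $t_1-6H<v<u$. The computed $g(v)$ can be negative only if at least half of the terms of $M(v)$ are negative or hidden. By the induction hypothesis, at least $H/4$ terms must then be hidden or come from periods with $W>0$. Each faulty operation and each such period supplies at most $H$ terms in all. So there are at most $4w$ of these times $v$.

A down command requires each of its $L$ terms to be negative or hidden. Each negative $g(v)$ and each faulty operation supplies at most $L$ terms in all. So there are at most $5w$ down commands in $(t_1,u]$.

By Lemma \ref{counter}(i), $y$ can decrease only through down commands or by the weights $W$. Therefore
\[
\sum_{v=u-H+1}^{u}\big(n/2-y(v)\big)\le6w .
\]
Each negative value contributes more than $n/2$, so there are at most $12w/n\le H/4$ of them. This completes the induction. At $u=t_2$ it excludes $b(t_2)=-1$.
\end{proof}

\begin{proof}[Proof of the Proposition]
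Suppose that two consecutive quiet times $t_1<t_2$ have opposite signs. Then the sum of $X$ over $(t_1,t_1+(w+1)G]$ is at least $w+1$. If this interval contains $t_2$, that is Lemma \ref{keep}. Otherwise none of the times $t_1+jG$, $1\le j\le w+1$, is quiet. By (\ref{X}), for a given $t_1$ this event has probability at most
\[
e^{-(\lambda-1)(w+1)}\le e^{-\lambda w/2},
\]
for $\lambda\ge2$. Also by (\ref{X}), a given time fails to be quiet with probability at most $(e-1)/(e^\lambda-1)$.

To read the bit, attach to the operation $S_0$ a chain of copy nodes of ranks $K,K-1,\dots,0$, all at the same position. This adds at most $BnH$ to the cost. Translate the lattice circuit so that the last node is the origin. For a fixed delay $t_*\le BH$ and a quiet time $t$, we have $s_0(t+t_*)=\sigma(t)=b(t)$ unless the chain has a fault. That has probability at most $\sum_k(Bp)^{2^k}\le Bp$.

A union bound now gives, for $G+BH\le t\le t'\le t+e^{\lambda w/4}$ and small $p$,
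\[
\Prob\big(s_0(t+t_*)\ne s_0(t'+t_*)\big)\le2e^{-\lambda w/4}+\frac{2(e-1)}{e^\lambda-1}+Bp\le\frac14 .
\]
By (\ref{cost}) and Lemma \ref{compile}, the number of sites is at most $BnH$, and so is the initial delay. As $K$ and $H_K$ vary, successive values of $nH$ differ by a factor of at most two. For $V\ge V_0$ we can therefore choose them so that $BnH\le V\le2BnH$. By (\ref{lambda}) we then have $e^{\lambda w/4}\ge p^{-c_0V}$, which proves (\ref{mem}).
\end{proof}

\section{Conclusions}

In dimension $d\ge3$ and at low temperature, asymmetric couplings do not give the spin glass a finite relaxation time. Whether or not the dynamics becomes stationary, the autocorrelation has a non-summable tail, bounded below in the sense of (\ref{signed}) by a power law with exponent $O(T)$. This rules out both a stretched exponential and the Hamiltonian rare region law (\ref{RSP}) as the asymptotic decay. For Gaussian couplings an arbitrarily small asymmetry is enough.

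The regions responsible are extremely rare, and our constants are very large. The temperatures for which we obtain $\theta<1$ are far below the value $T=0.5$ used in \cite{MS}, and our result does not question the fits made there on accessible time scales. Nor does it imply a spin glass phase, since it also holds for a model made of finite clusters.

Our proof does not cover binary couplings with $|1-2\epsilon|\ge1/(2d-1)$, where one strong bond no longer dominates the weak ones. It also uses a third dimension for crossing wires, and the regular timing of the checkerboard sweep. The planar model and random sequential updating remain open.

\end{document}
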